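# Exactly transparent driven quantum graphs: stars, trees and loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a quantum graph with weighted Kirchhoff vertex conditions, driven by a static external potential, has no backscattering at any energy. For star graphs with short-range potentials we derive necessary and sufficient conditions, which replace the known approximate ones. We also find exactly which fields can be hidden by a compensating field on a single bond. For networks of arbitrary topology that obey the sum rule at every vertex, we prove a topological criterion. A nonzero compactly supported potential with no reflection exists if and only if the network contains a loop and its path lengths are synchronized. Thus every localized field on a tree reflects, while every synchronized network with a loop carries infinitely many localized fields that do not.

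## I. Introduction

Quantum graphs are Schrödinger operators on networks of one-dimensional wires. They were used for branched conductors by Exner, Šeba and Šťovíček [1], and their vertex conditions and scattering theory were developed in Refs. [2,3]. A vertex normally reflects part of an incoming wave. An exception occurs for the star graph with the conditions

$$\alpha_1\Psi_1(0)=\dots=\alpha_N\Psi_N(0),\qquad \sum_{j=1}^N\alpha_j^{-1}\Psi_j'(0)=0, \tag{1}$$

where the $\alpha_j$ are real and nonzero. Without a field, a wave from bond 1 passes unreflected precisely when the *sum rule* [4,5] holds:

$$\frac1{\alpha_1^2}=\sum_{j=2}^N\frac1{\alpha_j^2}. \tag{2}$$

Yusupov, Ehrhardt, Matyokubov and Matrasulov [6] considered *driven* star graphs, whose bonds carry potentials $V_j$. They obtained Eq. (2) from second- and fourth-order approximations to the transparent boundary condition (TBC), assuming

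$$V_j(0)=V_1(0),\qquad V_j'(0)=-V_1'(0),\qquad j\ge2. \tag{3}$$

Their scattering ansatz is exact only for constant potentials, so that work does not decide which driven graphs are actually free of reflection.

Here we answer this question without approximation. For stars, Theorems 1 and 2 classify the transparent short-range fields, and Theorem 3 gives the sum rules of all orders. Equation (2) turns out to be necessary, while the assumptions (3) are neither necessary nor, together with (2), sufficient. Our main result, Theorem 4, treats networks of any topology that satisfy the sum rule at each vertex. It decides which of them admit a nonzero, compactly supported, reflectionless field.

The closest results known to us concern constant coefficients. Reference [7] gives exact transparency conditions for the convection–diffusion equation on stars and applies them vertex by vertex on trees. It lists variable coefficients and loops as extensions still to be treated. Gu, Norton and Nachbin [8] studied shallow-water waves on parallel channels between two balanced junctions and showed that transparency requires equal lengths. We borrow the term *synchronization* from them and prove its necessity for arbitrary topology and localized fields. Supersymmetric potentials on stars were studied in Ref. [9]. On the line, reflectionless potentials are classical [10], and no nonzero one has compact support.

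Section II recalls the exact TBC on a line. Star graphs are treated in Sec. III and general networks in Sec. IV. Section V concludes.

## II. Exact transparent boundary conditions on a line

This section collects known facts. Consider

$$-\psi''+V\psi=k^2\psi,\qquad x>0, \tag{4}$$

with real $V$, and write $E=k^2$ and $\kappa=-ik$. The exact TBC that replaces the half-line $x>0$ is

$$\psi'(0)=m(k)\,\psi(0). \tag{5}$$

Here the Weyl function $m$ is the logarithmic derivative at $0$ of the solution that is square integrable for $\operatorname{Im}k>0$. By the Borg–Marchenko theorem, $m$ determines $V$.

Call $V$ *short-range* if $\int_0^\infty(1+x)|V|\,dx<\infty$. Let $f(x,k)\sim e^{ikx}$ be the Jost solution and $F(k)=f(0,k)$, so that $m=f'(0,k)/F(k)$. In the closed upper half-plane the following holds [11,12].

- At infinity, $F\to1$ and $m=ik+o(1)$. At the origin, $m=O(1/k)$.
- Apart from $k=0$, the function $F$ has finitely many zeros, all at $\kappa>0$. They are simple poles of $m$, with positive residues in the variable $\kappa$. Elsewhere $m$ is continuous, and analytic in the interior.
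- For real $k\neq0$,

$$m(-k)=\overline{m(k)},\qquad \operatorname{Im}m(k)=\frac{k}{|F(k)|^2}. \tag{6}$$

Call a short-range $V$ *non-binding* if $F$ has no zero in the closed upper half-plane. We use Marchenko's characterization in the following form [11,12]. For non-binding $V$,

$$S(k):=\frac{F(-k)}{F(k)}=1-\int_{\mathbb R} g(x)e^{-ikx}dx,$$

where $g\in L^1(\mathbb R)$ is real and $\int_0^\infty(1+x)|g'|\,dx<\infty$. Moreover, $F=1+\int_0^\infty M(x)e^{ikx}dx$, where $M\in L^1$ solves

$$M(x)+g(x)+\int_0^\infty M(t)g(x+t)\,dt=0 . \tag{7}$$

Conversely, every unimodular $S$ of this form, with $S(0)=1$ and winding number zero, belongs to a non-binding potential.

Finally, if $V$ is smooth on $[0,\infty)$ and bounded below, then as $\kappa\to+\infty$ [13]

$$m\sim-\kappa-\sum_{n\ge1}\frac{d_n(0)}{(2\kappa)^n},\qquad d_1=V,\quad d_{n+1}=d_n'-\sum_{l=1}^{n-1}d_ld_{n-l}. \tag{8}$$

The TBCs used in Ref. [6] are the first two WKB approximations to Eq. (5).

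### A. Example: Bargmann potentials

For $\beta,\gamma>0$ let $u=\frac{d}{dx}\ln\bigl(\cosh\beta x+\frac\gamma\beta\sinh\beta x\bigr)$. Then $u'=\beta^2-u^2$ and $u(0)=\gamma$. The function $e^{ikx}(u-ik)$ solves Eq. (4) for an exponentially decaying potential [14], with

$$V=-2u',\qquad V(0)=2(\gamma^2-\beta^2),\qquad m=-\kappa+\frac{\beta^2-\gamma^2}{\kappa+\gamma}. \tag{9}$$

## III. Driven star graphs with a transparent vertex

Put $w_j=\alpha_j^{-2}$ and $\psi_j=\alpha_j\Psi_j$. Conditions (1) then say that $\psi$ is continuous and $\sum_jw_j\psi_j'(0)=0$. For quantities attached to the outgoing bonds we write

$$\langle X\rangle=\sum_{j=2}^N\frac{w_j}{w_1}X_j ,$$

so that the sum rule (2) reads $\langle1\rangle=1$.

### A. The scattering approach

Let all $V_j$ be short-range. The scattering solution is $\psi_1=f_1(x,-k)+Rf_1(x,k)$ and $\psi_j=T_jf_j(x,k)$ for $j\ge2$. We call the vertex *transparent* if $R(k)=0$ for all $k>0$. The vertex conditions give

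$$R(k)=-\frac{F_1(-k)}{F_1(k)}\;\frac{m_1(-k)+\langle m(k)\rangle}{m_1(k)+\langle m(k)\rangle}, \tag{10}$$

and the denominators are nonzero by Eq. (6). Transparency therefore means $\langle m(k)\rangle=-m_1(-k)$ for real $k\ne0$. Letting $k\to\infty$ gives Eq. (2).

We now use the continuation argument familiar from reflectionless operators on the line [15]. Define a function equal to $m_1(k)-ik$ above the real axis and to $-\langle m(-k)\rangle-ik$ below it. For a transparent vertex the boundary values agree, so this function is meromorphic in $\mathbb C\setminus\{0\}$. It has finitely many simple poles, is $O(1/k)$ at the origin, and vanishes at infinity. Hence it equals a finite sum $\sum_lc_l/(\kappa-\eta_l)$ with real $\eta_l$, and

$$m_1=-\kappa+\sum_l\frac{c_l}{\kappa-\eta_l},\qquad \langle m\rangle=-\kappa+\sum_l\frac{c_l}{\kappa+\eta_l}. \tag{11}$$

Each $c_l$ is positive. For $\eta_l>0$ it is a residue of $m_1$, for $\eta_l<0$ it is a residue of $\langle m\rangle$, and for $\eta_l=0$ positivity follows from Eq. (6). Conversely, Eq. (11) makes the numerator in Eq. (10) vanish. Taking imaginary parts as well, we obtain the following.

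**Theorem 1.** *A star graph with short-range potentials is transparent if and only if the sum rule (2) holds and Eq. (11) holds with finitely many (possibly no) numbers $c_l>0$, $\eta_l\in\mathbb R$. In that case*

$$\frac{1}{\alpha_1^2|F_1(k)|^2}=\sum_{j=2}^N\frac{1}{\alpha_j^2|F_j(k)|^2},\qquad k>0. \tag{12}$$

Equation (12) is the exact form of the energy-dependent sum rule of Ref. [6], in which $|F_j|^{-2}$ is approximated by $\sqrt{k^2-V_j(0)}/k$.

For a field-free incoming bond, $V_1=0$, all solutions can be listed. The condition is then $\langle m\rangle=ik$. Poles of the $m_j$ cannot cancel, because their residues are positive, and Eq. (12) excludes $F_j(0)=0$. So all $V_j$ are non-binding and $\langle|F|^{-2}\rangle=1$.

Conversely, these two properties imply Eq. (2) as $k\to\infty$. They also make $\langle m\rangle-ik$ analytic in the upper half-plane, continuous and real on the axis, and zero at infinity. By Schwarz reflection and Liouville's theorem it vanishes.

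Now assume Eq. (2), and let non-binding $V_2,\dots,V_{N-1}$ be given. Transparency requires $|F_N|^{-2}=H$, where

$$H(k)=\frac1{w_N}\Bigl(w_1-\sum_{j=2}^{N-1}\frac{w_j}{|F_j(k)|^2}\Bigr). \tag{13}$$

Thus $H>0$ on $\mathbb R$ is necessary. We show that it is also sufficient.

Let $\mathcal B$ consist of the functions $u=c+\int g(x)e^{ikx}dx$, where $g\in L^1(\mathbb R)$ is absolutely continuous on each half-line and $\int_{x\ne0}(1+|x|)|g'|\,dx<\infty$. Equivalently, $u$, $k(u-c)$ and $k\,du/dk$ lie in the Wiener algebra $\mathbb C+\widehat{L^1}$. By the Wiener–Lévy theorem and the product and chain rules, $\mathcal B$ is closed under products and under functions holomorphic near the closure of the range.

Differentiating Eq. (7) gives

$$\int_0^\infty(1+x)|M'|\,dx\le(1+\|M\|_1)\int_0^\infty(1+x)|g'|\,dx,$$

so $F_j(\pm k)\in\mathcal B$. Hence $-\ln H\in\mathcal B$, with $c=0$ and a real even kernel $g_H$. The function $F=\exp\int_0^\infty g_He^{ikx}dx$ lies in $\mathcal B$ and satisfies $|F|^{-2}=H$.

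The quotient $F(-k)/F(k)$ meets Marchenko's conditions, so it belongs to a non-binding potential $V_N$. The ratio $F_N/F$ is even on the real axis. It therefore extends to a bounded entire function and equals $1$. The potential $V_N$ is unique because $\langle m\rangle=ik$ fixes $m_N$.

**Theorem 2.** *Let $V_1=0$.*

*(a) A short-range field is transparent if and only if every $V_j$ is non-binding and $\langle|F(k)|^{-2}\rangle=1$ for all real $k$.*

*(b) Assume Eq. (2) and let short-range $V_2,\dots,V_{N-1}$ be given. A short-range $V_N$ making the vertex transparent exists if and only if the given potentials are non-binding and $H>0$ on $\mathbb R$. It is then unique.*

For an explicit family, take $V_1=0$ and the potentials (9) on the outgoing bonds, with a common $\gamma$. The vertex is transparent exactly when

$$\langle1\rangle=1,\qquad\langle\beta^2\rangle=\gamma^2 .$$

With the weights $(\alpha_1,\alpha_2,\alpha_3)=(2.4,3,4)$ of Ref. [6], one solution is $\gamma=1$, $\beta_2^2=7/16$, $\beta_3^2=2$. The three potentials take the values $0$, $9/8$ and $-2$ at the vertex. So the assumptions (3) are not necessary.

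### B. Sum rules of all orders from the transparent boundary condition

The TBC approach asks whether the outgoing bonds act on bond 1 like the half-line $x>0$ of a line with potential $U$, where $U(-x)=V_1(x)$. This makes sense for confining fields too. Let $U$ and the $V_j$ be smooth on $[0,\infty)$ and bounded below.

Eliminating the outgoing bonds by Eq. (5) gives $\psi_1'(0)=-\langle m\rangle\psi_1(0)$. The line gives $\psi_1'(0)=-m_U\psi_1(0)$. Comparing the two conditions and inserting Eq. (8) yields the following.

**Theorem 3.** *The vertex reproduces the exact TBC of the line at all non-real energies if and only if*

$$\langle m\rangle=m_U. \tag{14}$$

*This implies Eq. (2) and $\langle d_n\rangle=d_n[U]$ at $x=0$ for every $n\ge1$. The first three of these rules are*

$$\langle V\rangle=U,\qquad\langle V'\rangle=U',\qquad\langle V''-V^2\rangle=U''-U^2 . \tag{15}$$

If $U$ is smooth across the origin, Eqs. (2) and (3) ensure the first two rules, but not the later ones. For example, the harmonic wells $V_j=\Omega_j^2x^2$, with $U=\Omega_1^2x^2$, always satisfy Eq. (3). For $V=\Omega^2x^2$ the recursion gives $d_3(0)=2\Omega^2$ and $d_7(0)=-76\Omega^4$. Equation (14) then forces $\langle(\Omega^2-\Omega_1^2)^2\rangle=0$. So the harmonic star reproduces the line if and only if Eq. (2) holds and all its frequencies coincide.

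## IV. Driven transparent networks of arbitrary topology

A *network* is a connected metric graph with finitely many oriented bonds $e$ of weights $w_e=\alpha_e^{-2}$. Its semi-infinite bonds are called leads. One lead, the input, points toward its vertex $v_0$, and all other leads point outward. From now on derivatives follow the orientation. At each vertex $\psi$ is continuous and $\sum_{\rm in}w_e\psi_e'=\sum_{\rm out}w_e\psi_e'$.

The network is *balanced* if the general sum rule of Ref. [6] holds at every vertex:

$$\sum_{\rm in}w_e=\sum_{\rm out}w_e . \tag{16}$$

It is *synchronized* if it carries a continuous function $h$ with $h'=1$ on every bond. Equivalently, the signed bond lengths around each loop add up to zero. Every tree is synchronized.

Throughout Secs. IV A–IV E the network is balanced, and the potential is *localized*, meaning real, integrable and compactly supported. By inserting vertices of degree two we may assume that it vanishes on the leads. The scattering solution equals $e^{ikx}+Re^{-ikx}$ on the input, $x\le0$, and is a multiple of $e^{ikx}$ on each other lead. Transparency again means $R(k)=0$ for all $k>0$. A synchronized network with $V=0$ is transparent, with solution $e^{ikh}$.

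### A. Synchronization is necessary

Given values at the vertices, solve Eq. (4) on each finite bond and take waves traveling away from the vertex on all leads. At each vertex, form the weighted sum of the derivatives pointing away from it, divided by $ik$. This defines a matrix $\Lambda(k)$, meromorphic in $k$. It is invertible for $\operatorname{Re}k>0$, $\operatorname{Im}k>0$ by self-adjointness, and

$$1+R=2w_1(\Lambda^{-1})_{v_0v_0},$$

where $w_1$ is the input weight. For a transparent network, $R$ therefore vanishes for complex $k$ as well.

For $V=0$ the matrix, denoted $\Lambda_0$, is a rational function of the quantities $e^{ikL_e}$, where $L_e$ are the bond lengths. By Dirichlet's approximation theorem there are $k_n$ with $\operatorname{Im}k_n=1$, $\operatorname{Re}k_n\to\infty$ and $e^{ik_nL_e}\to e^{-L_e}$ for all $e$. Along this sequence the potential changes the entries of $\Lambda$ by $O(1/k_n)$. Hence $\Lambda(k_n)\to\Lambda_0(i)$, which is invertible because the field-free operator is nonnegative.

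It follows that the field-free network has $R(i)=0$. That is, there is a real nonzero solution of $\psi''=\psi$ which obeys the vertex conditions and has $\psi'+\psi=0$ on all leads. For this solution,

$$\sum_{e\ \rm finite}w_e\int_e(\psi'+\psi)^2dx=\sum_{e\ \rm finite}w_e\bigl[\psi(\psi'+\psi)\bigr]_0^{L_e}=0,$$

since the boundary terms cancel at each vertex by the Kirchhoff condition and Eq. (16). Thus $\psi'=-\psi$ everywhere. By connectedness $\psi$ never vanishes, and $h=-\ln|\psi|$ synchronizes the network.

### B. Trees: every localized field reflects

In a balanced network every vertex has an incoming bond. In a tree, counting bonds shows that it has exactly one. For a bond $e$, consider the solution on the subtree starting with $e$ that is outgoing on the leads. Let $\mu_e(k)$ be its value of $\psi'/(ik\psi)$ at the initial point of $e$. This is a meromorphic function of $k$.

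By Eq. (16), the value of $\psi'/(ik\psi)$ at the terminal point of a bond is a weighted mean of the $\mu$'s of the following bonds. Transparency means that this mean is identically $1$ at $v_0$. If $V=0$ on $e$ and downstream of it, then $\mu_e\equiv1$. We show that all other $\mu_e$ tend to $-1$ along a common sequence $k=-i\kappa_n$, $\kappa_n\to+\infty$.

First let $V\not\equiv0$ on $e$ and $V=0$ downstream. Write $f(0)=A+B$ and $f'(0)=ik(A-B)$ for the Jost solution of this bond. Then $\mu_e=(A-B)/(A+B)$, and

$$2ikB(k)=\int_0^{L_e}e^{ikx}Vf\,dx,\qquad A(k)A(-k)-B(k)B(-k)=1 .$$

The function $kB$ is entire, of exponential type, and tends to zero at infinity in the closed upper half-plane. It is not identically zero, since $m=ik$ would give $V=0$.

Its growth rate $\limsup_{\kappa\to\infty}\kappa^{-1}\ln|\kappa B(-i\kappa)|$ is therefore positive. Otherwise the Phragmén–Lindelöf principle would make it bounded, hence zero. For a function of exponential type that is bounded on the real axis, this upper limit is a limit outside a set of finite logarithmic length (the Ahlfors–Heins theorem [16]). So one sequence $\kappa_n$ gives $|B(-i\kappa_n)|\to\infty$ for all of the finitely many such bonds. Since $A(i\kappa)\to1$ and $B(i\kappa)\to0$,

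$$\frac{A(-i\kappa_n)}{B(-i\kappa_n)}=\frac{B(i\kappa_n)+1/B(-i\kappa_n)}{A(i\kappa_n)}\to0 ,$$

and $\mu_e\to-1$.

Now proceed toward the input. Suppose that the $\mu$'s following $e$ tend to $\pm1$, at least one of them to $-1$. Their mean then tends to some $\mu_*<1$. Solving Eq. (4) backward from $\psi(L_e)=1$ gives, for any integrable potential on $e$,

$$\psi(0)=\tfrac12e^{\kappa_nL_e}\bigl(1-\mu_*+o(1)\bigr),\qquad\psi'(0)=-\tfrac{\kappa_n}2e^{\kappa_nL_e}\bigl(1-\mu_*+o(1)\bigr).$$

Again $\mu_e\to-1$. If $V\not\equiv0$, the mean at $v_0$ therefore has a limit smaller than $1$, and the tree is not transparent.

### C. Loops: reduction to ordinary differential equations

Now let the network be synchronized and contain a loop. In this and the next two subsections we construct transparent localized fields on it.

On each bond we use a two-step Darboux–Crum transform [17] of a plane wave. Substitution shows that $\psi=e^{ikh}(b-k^2-ika)$ solves Eq. (4) with $V=-2a'$, provided the real functions $a,b$ satisfy

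$$a''=2b'-2aa',\qquad b''=-2a'b . \tag{17}$$

It suffices to find a nonconstant solution of Eq. (17) that is continuous on the network, constant on the leads, has $a(v_0)\neq0$, and satisfies

$$\sum_{\rm in}w_e(a',b')=\sum_{\rm out}w_e(a',b')$$

at every vertex. The corresponding $\psi$ obeys the vertex conditions and contains no reflected wave.

Introduce the monic quadratics

$$P(E)=(E-b)^2+a^2E,\qquad Q(E)=P(E)+a'(E-b)+ab' . \tag{18}$$

One finds $\partial_xQ=(a''-2b'+2aa')(E-b)+a(b''+2a'b)$. So $Q$ is a first integral of Eq. (17), and where $a\ne0$ its constancy is equivalent to Eq. (17). At a vertex with $a\neq0$, the condition on $(a',b')$ becomes

$$\sum_{\rm in}w_eQ_e=\sum_{\rm out}w_eQ_e, \tag{19}$$

with $Q=P$ on bonds where $a,b$ are constant.

Let $\mathcal P$ be the open set of real monic quadratics without real roots. Each $P\in\mathcal P$ corresponds to exactly one pair $a,b>0$. Equation (17) is invariant under the reflection $(x,a,b)\to(-x,-a,b)$ and under the scaling $(a,b)\to(na(nx),n^2b(nx))$.

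**Lemma 1.** *Let $P_0,Q\in\mathcal P$. The solution with first integral $Q$ that starts from the positive pair of $P_0$ exists for all $x\ge0$. As $x\to\infty$ it converges to the positive pair of $Q$, locally uniformly in $(P_0,Q)$.*

*Proof.* Let $\lambda$ be the root of $Q$ with $\operatorname{Im}\lambda>0$, and put $\zeta=(b-\lambda)/a$. The second expression in Eq. (18), evaluated at $E=\lambda$, equals $a^2(\zeta'+\zeta^2+\lambda)$. For $a>0$ the problem is thus equivalent to $\zeta'+\zeta^2+\lambda=0$ in the half-plane $\operatorname{Im}\zeta<0$.

Write $\zeta=u'/u$ with $u''=-\lambda u$. The quantity $\operatorname{Im}(u\bar u')=-|u|^2\operatorname{Im}\zeta$ is positive at $0$ and has derivative $|u|^2\operatorname{Im}\lambda\ge0$. So $u$ has no zeros and $\zeta$ stays in the half-plane.

Let $\zeta_\infty=\sqrt{-\lambda}$, with positive real part. Its imaginary part is negative, so $\zeta(0)\ne-\zeta_\infty$. The ratio $(\zeta-\zeta_\infty)/(\zeta+\zeta_\infty)$ is proportional to $e^{-2\zeta_\infty x}$, so $\zeta\to\zeta_\infty$. The limit is the constant solution $a=2\operatorname{Re}\zeta_\infty$, $b=|\zeta_\infty|^2$, for which $P=Q$. ∎

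### D. Loops: changing the sign of $a$ along a chain

We also need solutions on which $a$ changes sign. For constants $\omega>0$ and $\sigma\in\mathbb R$, let

$$y''=-\sigma y,\qquad y'^2+\sigma y^2=1,\qquad\Phi'=2\omega,\qquad s=\frac{\sin\Phi}{2\omega},$$

and put

$$a=\frac{y'-s'}{y-s},\qquad b=\Bigl(\omega^2-\frac\sigma4\Bigr)\frac{y+s}{y-s}. \tag{20}$$

These functions solve Eq. (17) wherever $y>s$. The first equation follows from $2b-a^2-a'=2\omega^2+\sigma/2$. The second reduces to $y'^2-yy''=s'^2-ss''$, where both sides equal $1$. The first integral is

$$Q=E^2-(2\omega^2+\sigma/2)E+(\omega^2-\sigma/4)^2 .$$

A *chain* is an interval divided into bonds by points $0=x_0<\dots<x_r=\ell$. At each interior point $x_i$, the pair $(a,b)$ is continuous and $(a',b')$ is multiplied by a given $t_i\ge1$. We prescribe

$$(a,b)(0)=(na_-,n^2b_-),\qquad(a,b)(\ell)=(-na_+,n^2b_+),$$

with $a_\pm,b_\pm>0$ and a large integer $n$.

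Fix $\nu>0$ and write $K=n\nu$, $\omega=K+\xi$ and $\Phi=2Kx+\varphi$. The unknowns are the values $(\xi_1,\sigma_1)$ on the first bond. All limits below are taken as $n\to\infty$ and are locally uniform in the remaining variables.

*End points.* At $x=0$ put $y'=(1-\sigma y^2)^{1/2}$ and $ny=\tau+\sin\Phi/(2\nu)$. For $\tau>0$, the quantities $a/n$ and $b/n^2$ are analytic in $(\tau,\Phi,\xi,\sigma,1/n)$ near $1/n=0$. At $1/n=0$ they equal

$$\frac{1-\cos\Phi}{\tau}\qquad\text{and}\qquad\nu^2+\frac{\nu\sin\Phi}{\tau}.$$

This is a diffeomorphism from $\{\tau>0,\ 0<\Phi<2\pi\}$ onto the half-plane with positive first coordinate. Indeed, $(1-\cos\Phi,\sin\Phi)/\tau$ has length $2\sin(\Phi/2)/\tau$ and makes the angle $\Phi/2$ with the second axis.

By the implicit function theorem, the left boundary condition is met exactly by data with $y(0)=O(1/n)$, $y'(0)\to1$ and $\Phi(0)\to\phi_-$. The limit $\phi_-$ is a continuous function of $(a_-,b_-)$.

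The reflection acts by $\Phi\to\pi-\Phi$. So when $y'(\ell)<0$, the right boundary condition is ensured by two equations of the form

$$y(\ell)=O(1/n),\qquad\Phi(\ell)=\pi-\phi_++o(1)\pmod{2\pi}.$$

Their right-hand sides are continuous functions of $(a_+,b_+)$ and of $(\xi,\sigma)$ on the last bond.

*Interior points.* For $y>0$ we use the coordinates $(y,y',\Phi,\xi)$, with $\sigma=(1-y'^2)/y^2$. The four quantities

$$a,\qquad\frac{b-K^2}K,\qquad\frac{a'}K,\qquad\frac{b'}{K^2}$$

are analytic in these coordinates and in $1/K$. At $1/K=0$ they equal

$$\frac{y'-\cos\Phi}y,\qquad2\xi+\frac{\sin\Phi}y,\qquad\frac{2\sin\Phi}y,\qquad\frac{2\cos\Phi}y .$$

With $\Phi$ taken modulo $2\pi$, this is a diffeomorphism onto $\mathbb R^2\times(\mathbb R^2\setminus\{0\})$. Hence the exact matching at $x_i$ is given, for large $n$, by a continuous map. This map converges to the one that keeps $\Phi$ and sends

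$$y\to\frac y{t_i},\qquad y'\to\frac{y'}{t_i}+\Bigl(1-\frac1{t_i}\Bigr)\cos\Phi,\qquad\xi\to\xi-\frac{(t_i-1)\sin\Phi}{2y}. \tag{21}$$

*Limit problem.* Pass to a subsequence along which $2Kx_i\to\chi_i$ modulo $2\pi$ for every $i$. Start from $y=0$, $y'=1$, $\varphi=\phi_-$. Solve $y''=-\sigma y$ and $\varphi'=2\xi$ on each bond, and apply Eq. (21) with $\Phi=\chi_i+\varphi(x_i)$. This is defined on the open set of $(\xi_1,\sigma_1)$ for which $y>0$ on $(0,x_{r-1}]$. With a suitable choice of the multiple of $2\pi$, the two exact equations at $\ell$ converge to

$$G(\xi_1,\sigma_1):=\bigl(y(\ell),\ \varphi(\ell)+\chi_r-\pi+\phi_+\bigr)=0 . \tag{22}$$

**Lemma 2.** *There are $\varepsilon>0$ and a bounded open set $D$ such that $G$ is defined on $\overline D$, has no zero on $\partial D$, and has Brouwer degree $\pm1$ on $D$. For all data in $\overline D$, we have $y>0$ on $(0,\ell-\varepsilon]$ and $y'<-1/2$ on $[\ell-\varepsilon,\ell]$.*

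*Proof.* Replace $t_i$ by $1+\theta(t_i-1)$, with $0\le\theta\le1$. Let $Z$ be the set of zeros $(\xi_1,\sigma_1,\theta)$ of $G$ for which $y>0$ on $(0,\ell)$. We first show that $Z$ is compact.

As long as $y>0$, we have $y'>-1$. Within a bond, $y'=-1$ at a point with $y>0$ would force $\sigma=0$ and $y'\equiv-1$ on that bond. The jump (21) also preserves the inequality. Working backward from $y(\ell)=0$ gives $y\le\ell\prod_it_i$ on $Z$. On the first bond $y=\sin(\sqrt{\sigma_1}x)/\sqrt{\sigma_1}$, so $\sigma_1$ is bounded below. Positivity gives $\sigma_1\le\pi^2/x_1^2$.

Take a sequence in $Z$ along which $\sigma_1$, $\theta$ and all $\Phi(x_i)$ modulo $2\pi$ converge. Then $y$, $y'$ and $\sigma$ converge on successive bonds, as long as the limits of the $y(x_i)$ are positive.

Suppose that $x_i$ is the first interior point with $y(x_i)\to0$. Then $y'\to-1$ just before $x_i$. Just after it, Eq. (21) gives $y\to0$ and $-1<y'\le1-2/t_i+o(1)$. Write $y'=\cos\vartheta$ there, with $\vartheta\in(0,\pi)$ bounded away from $0$. The next zero of $y$ lies at the distance $y\,(\pi-\vartheta)/\sin\vartheta$, which tends to $0$. This contradicts positivity on the next bond.

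So the interior values $y(x_i)$ are bounded away from zero on $Z$. The jumps of $\xi$ are then bounded, and the second equation in (22) bounds $\xi_1$. A limit point has $y\ge0$. Zeros inside a bond are simple, so the limit has none and lies in $Z$. Thus $Z$ is compact.

On $Z$ we have $y'(\ell)=-1$. The inequalities of the lemma therefore hold on a closed neighborhood of $Z$, and every zero of $G$ in that neighborhood belongs to $Z$. By homotopy invariance [18], the degree on the slices of this neighborhood does not depend on $\theta$.

At $\theta=0$ we have $y(\ell)=\sin(\sqrt{\sigma_1}\ell)/\sqrt{\sigma_1}$ and $\varphi(\ell)=\phi_-+2\xi_1\ell$. This slice of $Z$ is a single nondegenerate zero, with $\sigma_1=\pi^2/\ell^2$. The degree is $\pm1$. ∎

For large $n$, exact solutions of the end equations with data in $\overline D$ are nonsingular, that is, $y>s$ on the whole chain. For bounded $nx$ we have

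$$n(y-s)=\tau+\int_0^{nx}\bigl(1-\cos(\phi_-+2\nu X)\bigr)dX+o(1)\ge\tau+o(1)>0,$$

and the same holds near $\ell$ by reflection. At distances larger than $C/n$ from both ends, with $C$ large, $y'(0)\to1$ and the inequalities of Lemma 2 give $y>1/(2\omega)\ge s$.

### E. Loops: assembling the network

Since $h$ increases along the bonds, following incoming bonds backward from any vertex leads to the input. So every vertex can be reached from $v_0$, whose only incoming bond is the input. Because there is a loop, some vertex has at least two incoming bonds.

Call such vertices, and all vertices downstream of them, *late*. The other vertices form a tree rooted at $v_0$. A bond from this tree to a late vertex is an *entry bond*. We sort the vertices of the tree by the number of entry bonds downstream of them.

- A vertex with at least two is *early*. In particular $v_0$ is early, because all incoming bonds of a late vertex of minimal $h$ are entry bonds.
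- A vertex with none is *idle*. We keep $a,b$ constant on bonds ending at idle vertices, as on leads, and call all these bonds *passive*.
- The vertices with exactly one are the interior points of bond-disjoint paths, one for each entry bond, running from an early vertex to a late one. A path may consist of the entry bond alone.

At an interior point of such a path, all other bonds are outgoing and passive. The path is therefore a chain, where $t_i\ge1$ is the weight of the preceding bond divided by that of the following one. Assign distinct numbers $\nu_C>0$ to the chains $C$. We take the following unknowns and equations.

1. *Early and late vertices.* The unknown is $P_v\in\mathcal P$, with positive pair $(a_v,b_v)$. The vertex value of $(a,b)$ is $(na_v,n^2b_v)$ if $v$ is early and $(-na_v,n^2b_v)$ if $v$ is late. The equation is (19), written for the rescaled integrals $n^{-4}Q(n^2E)$.
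2. *Bonds $e$ from $v$ to $v'$ with both ends early or both ends late.* The unknown is the rescaled integral $Q_e\in\mathcal P$. In the early case we use the rescaled solution of Lemma 1 starting at $v$, and continuity at $v'$ reads $P_{v'}=Q_e+o(1)$. In the late case we use its reflection starting at $v'$, and continuity at $v$ reads $P_v=Q_e+o(1)$.
3. *Chains.* The unknown is $(\xi_1,\sigma_1)$, and the equations are the two conditions at the late end. On every bond of $C$ the rescaled integral tends to $(E-\nu_C^2)^2$.

Each vertex, bond or chain in this list contributes two real unknowns and two real equations.

In the limit $n\to\infty$, the equations in items 1 and 2 form a linear system that does not involve the chain unknowns. At an early vertex, $P_v$ is the weighted mean of the $Q_e$ on its non-passive outgoing bonds. At a late vertex, $P_v$ is the weighted mean of the $Q_e$ on its incoming bonds. In both cases each $Q_e$ is either $(E-\nu_C^2)^2$ or the polynomial $P$ at the other end of $e$.

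This system is triangular. It is solved in order of decreasing $h$ for early vertices and increasing $h$ for late ones, and has a unique solution $(P^*,Q^*)$. Each $P_v^*$ is a convex combination of the squares $(E-\nu_C^2)^2$ in which at least two distinct squares have positive coefficients. It has no real root, so all $P_v^*$ and $Q_e^*$ lie in $\mathcal P$.

Choose one subsequence of $n$ for all chains, and apply Lemma 2 with the boundary values given by $P^*$ to obtain sets $D_C$. Consider the full limit system on the product of the $D_C$ with a small ball around $(P^*,Q^*)$. Its linear equations hold only at $(P^*,Q^*)$. We can therefore deform $P$ to $P^*$ in the chain equations without creating zeros on the boundary. The result is a product of maps of degree $\pm1$, so the limit system has degree $\pm1$.

The exact system is continuous and converges uniformly to the limit system on the closure of this set. It has the same degree, and hence a solution, for every large $n$ in the subsequence. The resulting $V=-2a'$ is real-analytic on each finite bond and zero on the leads. Its integral over a chain is $2n(a_-+a_+)$, which tends to infinity. We thus obtain infinitely many distinct nonzero transparent fields.

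Together with Secs. IV A and IV B, this proves our main result.

**Theorem 4.** *Consider a balanced network with arbitrary topology, bond lengths and weights.*

*(a) If it is not synchronized, no localized potential makes it transparent.*

*(b) If it is a tree, the only transparent localized potential is $V=0$.*

*(c) If it is synchronized and contains a loop, it is transparent for infinitely many nonzero localized potentials. These can be chosen real-analytic on each finite bond and zero on the leads.*

Combining part (b) with Theorem 1, a star with arbitrary weights and a localized field is transparent if and only if Eq. (2) holds and the field vanishes. The family (9) shows that compact support cannot be weakened to exponential decay in this statement.

### F. Two examples

Consider a balanced ring with two arms of equal length $L$, arbitrary arm weights, and one output lead. For the fields constructed above, Eq. (19) gives the same $P$ at both vertices, while $a$ has opposite signs there. The transmission amplitude is

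$$T(k)=e^{ikL}\,\frac{b-k^2+ika}{b-k^2-ika},$$

where $a,b>0$ are the values at the input vertex. The field changes the phase of the wave, but $|T|=1$ at every energy.

Balance is a hypothesis in Theorem 4, and it does not follow from transparency. Let an input of weight 4 split into two field-free bonds of length 1 and weight 2. Let the first continue into a lead of weight 1. Let the second end at a vertex carrying a lead of weight 3 and a Neumann stub of length 1 and weight 1. With $z=e^{2ik}$, the two bonds have

$$\mu=\frac{3-z}{3+z}\qquad\text{and}\qquad\mu=\frac{3+3z}{3+z}.$$

Their mean is $1$, so this unbalanced tree is transparent.

## V. Conclusions

For a driven star graph with short-range potentials, exact transparency is equivalent to the sum rule together with the condition (11) on the averaged Weyl function. It depends on the whole field, not only on its values at the vertex. When the incoming bond is field-free, Theorem 2 describes all transparent short-range fields.

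For localized fields on balanced networks, the topology decides the outcome. Trees behave like the line, where every such field reflects. A single loop in a synchronized network permits infinitely many fields that reflect nothing at any energy, and no localized field can repair a lack of synchronization.

Two questions remain open. The fields in Theorem 4(c) are strong and rapidly oscillating, and we have not determined how weak a transparent field on a given network can be. We have also not classified the transparent networks that violate the sum rule at interior vertices.
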